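# Gatekeeping without Evidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gatekeeper can reject a proposal but cannot write one, and whatever she explains about her standard can be used to game it. This paper asks how much control she can obtain when her statements are unverifiable. I extend Matsuno's auditing model to reports with $d$ items and a single veto, and I take the auditor's tolerance for error to be small. With five or more items, a finite cheap-talk conversation gives her full control: her expected loss is a vanishing fraction of the cost of a veto. She needs no evidence, commitment, or mediator. With one or two items this is impossible, however long the parties talk. With one item, the best fraction is exactly one third. If she speaks only once, the best fraction is of order $1/d$.

**Keywords:** Gatekeeper, Veto Bargaining, Long Cheap Talk, Multidimensional Communication, Auditing

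**JEL Classification:** C72, C78, D82, D83, M42

## 1 Introduction

Auditors, bank supervisors, and patent examiners share an awkward position. Each knows better than the applicant what a good proposal looks like, and each can turn a proposal down, but none can write it. If the gatekeeper explains her standard, the applicant learns how far he may push. If she does not, he has to guess. How close can words and a veto come to direct control?

Matsuno (2025) poses this question for an auditor (she) and a manager (he). The auditor privately knows the appropriate value of an accounting item and tolerates errors up to $\tau$. The manager wants a high report. Matsuno shows that the auditor can limit gaming by disclosing an interval that contains the appropriate value. His solution requires that she cannot lie, and it leaves a substantial cost. Under a uniform prior, her expected loss is still at least a quarter of the cost of a veto. He names unverifiable communication and multiple issues as directions for further work.

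I take up both directions at once. The report has $d$ items, the auditor accepts or rejects it as a whole, and she may say anything. I measure her expected loss relative to the cost of a veto. A relative loss of one means that she is completely gamed, and zero means that she does as well as if she wrote the report herself. I study the best equilibrium as her tolerance becomes small compared with the transaction.

The main result is that, with five or more items, the relative loss tends to zero (Theorem 1). The equilibrium uses only public messages and coin tosses. To first order, therefore, nothing is gained by giving the auditor hard evidence, commitment power, a mediator, or the right to dictate the report.

The mechanism is a small risk of rejection. The manager follows a recommendation only if it might have come from an auditor who barely tolerates it. Such an auditor would ordinarily recommend something else. A conversation keeps her in the pool by offering a lottery in which she almost always gets her own preferred report and only rarely is left behind.

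This requires enough items. With one item, no conversation improves on a relative loss of $1/3$. With two, the relative loss stays above a positive constant (Theorem 2). Both bounds are uniform in the length of the conversation. I do not resolve whether full control is possible with three or four items.

The back and forth also matters. If the auditor sends one message and the manager does not randomize, the best relative loss lies between $1/(110(d+2))$ and $1/(d+2)$ (Theorem 3). The table collects the limiting values.

| Items | One message | Conversation |
|---|---|---|
| $d=1$ | $1/3$ | $1/3$ |
| $d=2$ | positive, at most $2/9$ | positive |
| $d=3,4$ | positive, at most $1/(d+2)$ | open whether zero |
| $d\ge5$ | of order $1/d$ | $0$ |

### 1.1 Related Literature

The payoffs and the question are those of Matsuno (2025). His supplementary material constructs informative cheap-talk equilibria with one item. Ali, Kleiner, and Zhang (2024) show that rich verifiable messages can approximate any commitment payoff in a class of games that includes veto bargaining. Theorem 1 dispenses with verifiability.

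Matthews (1989) adds cheap talk to the one-dimensional veto model of Romer and Rosenthal (1978) and finds that at most two proposals are induced. Forges and Renault (2021) study the existence of equilibria without rejection when the sender must approve the decision. Chakraborty and Harbaugh (2003) and Chen and Eraslan (2014) study communication when issues are bundled in bargaining.

Battaglini (2002) exploits directions in which there is no conflict of interest, and obtains full revelation with two senders. Chakraborty and Harbaugh (2007) and Jackson and Sonnenschein (2007) obtain nearly full revelation or efficiency as the number of issues tends to infinity. Theorem 1 has one sender and a fixed number of issues.

The idea that public lotteries between messages create new equilibria is developed by Forges (1990), Aumann and Hart (2003), and Krishna and Morgan (2004). I use their device, and my impossibility proofs use the martingale view of Aumann and Hart.

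The analysis of a single message borrows from geometry. Messages divide the state space into Voronoi cells, as in Jäger, Metzger, and Riedel (2011). The simplex tiling and its second moment are classical (Conway and Sloane, 1982). The lower bound uses the mixed cells of Edelsbrunner (1999).

## 2 An Example

A report contains two items, and the manager wants their sum to be high. Choose units so that the auditor accepts any report within distance one of her preferred report. Her loss is the squared distance if she accepts and one if she rejects. The prior is nearly flat on this scale.

### 2.1 Talking about the Total

The manager does not care about the difference between the items, so the auditor could simply reveal it. What remains is a one-item problem. If her statements are unverifiable, her recommendations must be at least two units apart. Otherwise the manager could inflate one of them at no risk. The resulting loss is at least $1/3$. Verifiable intervals of Matsuno's optimal length, $3/2$, reduce it to $1/4$.

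### 2.2 Talking about Both Items

She can do better without evidence. Tile the plane with equilateral triangles whose edges are slightly longer than two, and let her recommend the nearest *midpoint of an edge*. The types who recommend a given midpoint fill a rhombus whose long diagonal is that edge.

The two tips of the rhombus reach just beyond distance one from the recommendation. Any movement of the report therefore loses types near one of the tips. When approval is valuable relative to the gain from a small overstatement, the manager follows the recommendation.

The half-diagonals of the rhombus are approximately $1$ and $1/\sqrt3$, so the loss is approximately

$$\frac16\Big(1+\frac13\Big)=\frac29<\frac14 .$$

The auditor gains by being vague about a dimension that the manager does not care about.

## 3 A Model of Gatekeeping over Several Items

### 3.1 Setup and Payoffs

The auditor's type is her preferred report $X\in\mathbb R^d$. Its density $f$ is continuous and positive on a compact convex set $\mathcal X$ with nonempty interior, and zero elsewhere.

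The manager proposes $r\in\mathbb R^d$. If the auditor accepts, she loses $|r-X|^2$ and he receives $P(r)=r_1+\dots+r_d$. If she rejects, she loses $\tau^2$ and he receives zero. She accepts exactly when $|r-X|\le\tau$. I assume $P>0$ on $\mathcal X$. For $d=1$ these are Matsuno's payoffs, with $\tau$ in place of his $\pi^R$.

Let $e=(1,\dots,1)/\sqrt d$, and call $e\cdot x$ the *height* of $x$. Write $B(x,t)$ for the closed ball of radius $t$ around $x$.

### 3.2 Communication

A *conversation* is a finite tree, played after the auditor learns $X$ and before the manager reports. At a message node, the auditor chooses a branch. Every branch is free and available to every type. At a chance node, a branch is drawn with fixed probabilities. All moves are public.

The manager has no private information, so any message he might send can be represented by a chance node. Conversely, the parties can produce a fair coin by simultaneously announcing random bits (Aumann and Hart, 2003).

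### 3.3 Equilibrium Concept

I use perfect Bayesian equilibrium and allow both players to randomize. The *relative loss* of an equilibrium is

$$\tau^{-2}\,\mathbb E\big[\min\{|r-X|,\tau\}^2\big].$$

Let $\Lambda(\tau)$ be its infimum over all conversations and equilibria. Let $\Lambda_1(\tau)$ be its infimum when there is one message, no chance node, and the manager uses a pure strategy. For $\Lambda_1$, I allow any standard Borel space of messages.

Unless $\tau$ appears explicitly, lengths are measured in units of $\tau$.

## 4 The Reporting Problem

Say that a set $K$ of points at distance one from $r$ *anchors* $r$ if the convex hull of $K$ meets the downward ray $\{r-\beta e:\beta\ge0\}$.

**Lemma 1 (Anchoring).** *If $r$ is optimal for the manager under a belief with support $T\subset\mathcal X$, then the points of $T$ at distance one from $r$ anchor $r$.*

With one item, the anchoring set must contain $r-1$. With several items, it can be a pair of points on opposite sides of the ray, and there are many such pairs.

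The next lemma is a converse that also accounts for the auditor's incentives. A *script* is a conversation whose chance nodes are fair coins and whose terminal nodes are labeled with reports. Let $L_h(x)$ be the loss of type $x$ from node $h$ if the manager follows the labels. It equals $\min\{|r-x|,1\}^2$ at a terminal node labeled $r$, the minimum over branches at a message node, and the average at a chance node. Write $L_0$ for its value at the root.

**Definition.** A point $c$ *guards* a terminal node labeled $r$ if $|c-r|=1$ and, at every message node on the way there, the branch taken, $h'$, and each other branch, $h''$, satisfy one of the following conditions:

- **(G1)** $L_{h'}(c)<L_{h''}(c)$.
- **(G2)** Every label below $h''$ differs from $r$ and is at distance at least one from $c$.

**Lemma 2 (Implementation).** *Suppose that the label of every terminal node of a script is anchored by the guards of that node. Let $Q$ be a box containing $B(r,2)$ for every label $r$. Then*

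$$\limsup_{\tau\to0}\Lambda(\tau)\le\frac1{|Q|}\int_Q L_0(x)\,dx .$$

*The equilibria use the tree of the script followed by one more message. If the script consists of a single message node, the bound also holds for $\Lambda_1$.*

The lemma turns the construction of equilibria into a geometric problem in which the prior plays no role.

## 5 Gatekeeping with Conversation

### 5.1 Full Control

**Theorem 1.** *If $d\ge5$, then $\lim_{\tau\to0}\Lambda(\tau)=0$. More precisely, for every $\varepsilon>0$ there is a number of rounds, depending only on $d$ and $\varepsilon$, with the following property. For every prior and all sufficiently small $\tau$, some conversation of that length, consisting of messages and fair coins, has an equilibrium with relative loss below $\varepsilon$.*

In particular, the report is rejected with probability less than $\varepsilon$.

The conversation begins with the auditor naming a target report from a fine grid. Attached to each target are many pairs of points, any one of which would anchor it. A coin toss releases half of these pairs. If the auditor's type is near a released point, she may name that point as the new target. Otherwise she continues, and another toss releases half of the remaining pairs. The last pair stays behind and anchors the target.

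A new target needs anchors of its own, so the procedure is recursive. The anchors always lie below the point they anchor. The recursion ends at a floor, beneath which a small fraction of types receive no useful report.

A type near one of these points is willing to name the original target because she is very likely to be released. The difficulty is to stop her from leaving early by naming someone else's released point. The proof places the points on a torus and releases them in an interleaved order. Whenever a type's chance of being left behind is $p<1$, every report she could obtain by leaving is more than $\sqrt p$ away.

### 5.2 Too Few Items

**Theorem 2.**

1. *If $d=1$, then $\lim_{\tau\to0}\Lambda(\tau)=1/3$.*
2. *There is an absolute constant $c_*>0$ such that, if $d=2$, then $\liminf_{\tau\to0}\Lambda(\tau)\ge c_*$ for every prior.*

With one item, a single message is thus asymptotically as good as any conversation.

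The second part rests on an estimate of how thinly anchors can be spread. If losses are of order $s^2$, the probability that an anchor ends up in a given square of side $s$ is at most of order $s^2$. A report near $x$ must be anchored near the unit circle around $x$. That circle is covered by about $1/s$ such squares, which is too few when $s$ is small.

## 6 Gatekeeping with a Single Message

Let $S\subset\mathbb R^d$ be a set of recommendations. A *hole* of $r\in S$ is a point $c$ with $|c-r|=1=\operatorname{dist}(c,S)$. Call $S$ *admissible* if each of its points is anchored by its holes. Subsets of admissible sets are admissible.

Put $\ell_S(x)=\min\{\operatorname{dist}(x,S),1\}^2$. Let $\gamma_d$ be the infimum of the spatial mean of $\ell_S$ over nonempty admissible sets that are locally finite and periodic under some full-rank lattice.

**Theorem 3.** *For every $d$ and every prior, $\lim_{\tau\to0}\Lambda_1(\tau)=\gamma_d$. Moreover,*

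$$\frac1{110(d+2)}\le\gamma_d\le\frac1{d+2},\qquad \gamma_1=\frac13,\qquad \gamma_2\le\frac29 .$$

For the upper bound, the auditor tiles the space with congruent simplices and recommends the center of the one containing her type. The vertices lie at the limit of her tolerance and deter the manager, while most of the volume lies near the center.

Ordinary rounding cannot do this. Magazinov (2017) proves that the mean squared distance to a lattice is at least $R^2/3$, where $R$ is its covering radius. An admissible lattice has $R\ge1$, so $\ell_S\ge\operatorname{dist}(\cdot,S)^2/R^2$ has mean at least $1/3$ in every dimension.

## 7 Concluding Remarks

The cost of lacking direct control depends on how many issues a veto covers. With one item, an auditor who cannot prove her statements loses at least a third of the cost of a veto. With five, she can lose an arbitrarily small fraction. This suggests a rationale for giving one opinion on the financial statements as a whole, and for letting auditors and clients confer repeatedly before a report is submitted.

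The results concern the auditor's best equilibria and a small tolerance. How small it must be depends on the prior, on $d$, and on the accuracy sought. The conversations in Theorem 1 are very long, so they describe what talk can achieve in principle. The single messages of Theorem 3 are much simpler.

The main open question is whether three or four items suffice for full control. The count behind Theorem 2 stops giving a contradiction at $d=3$, while the construction behind Theorem 1 needs $d\ge5$.

# Appendix

## A Proofs

### Proof of Lemma 1

Reporting any point of $T$ gives a positive payoff. Hence $P(r)>0$, and $r$ is accepted with positive probability.

Suppose that the compact set $K=\{c\in T:|c-r|=1\}$ does not anchor $r$. Strict separation of its convex hull from the ray gives a vector $\xi$ with $\xi\cdot e\ge0$ and $\xi\cdot(c-r)>0$ on $K$. After a small perturbation, $\xi\cdot e>0$ and $\xi\cdot(c-r)>\epsilon$ on $K$ for some $\epsilon>0$. If $K$ is empty, take $\xi=e$ and $\epsilon=1$.

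Consider the report $r+t\xi$ for small $t>0$. It is closer than $r$ to every type with $\xi\cdot(x-r)>\epsilon$. The other types in $T\cap B(r,1)$ form a compact subset of the open ball, so they still accept. The manager gains, a contradiction. ∎

### Proof of Lemma 2

**Step 1. Open sets of guards.** For each terminal node, choose finitely many guards that anchor its label. Multiply all labels by $1+\eta$, with $\eta>0$ small. Replace each chosen guard $c$ of a label $r$ by $g=(1+\eta)c+\eta(r-c)$. Since $(1+\eta)r-g=r-c$, the new points anchor the new label.

Each $L_h(x)$ is jointly continuous in $(\eta,x)$. For small $\eta$, every inequality (G1) therefore holds near $g$. If $r'$ is a label covered by (G2), then

$$|(1+\eta)r'-g|=|(1+\eta)(r'-c)-\eta(r-c)|>1,$$

because equality would force $r'=r$. A branch covered by (G2) thus gives loss one near $g$.

From now on, use the new labels. Each terminal node, with label $r$, has an open set $O$ of types for whom every message on the way to that node is optimal. The set $O$ contains points $r-n_j$, with $|n_j|=1$, such that a convex combination $\sum_j\lambda_jn_j$ equals $\beta e$ for some $\beta\ge0$. Replace each $n_j$ by the unit vector in the direction of $n_j+\epsilon e$, with $\epsilon>0$ small. We then have $r-n_j\in O$ and $e=\sum_j\alpha_jn_j$ with all $\alpha_j\ge0$.

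I claim that there is $c_1>0$ such that

$$\operatorname{vol}\big((O\cap B(r,1))\setminus B(r+\xi,1)\big)\ge c_1\,e\cdot\xi\qquad\text{whenever }|\xi|\le2. \tag{1}$$

Suppose $e\cdot\xi>0$. Some $j$ satisfies $t:=n_j\cdot\xi\ge e\cdot\xi/\sum_i\alpha_i$. Independently of $\xi$, fix a spherical cap around $n_j$ on which $n\cdot n_j\ge1/2$, and fix $\kappa\in(0,1/4]$, such that $r-sn\in O$ for $n$ in the cap and $1-2\kappa\le s\le1$. By symmetry, $n\cdot\xi\ge t/2$ on at least half of the cap. For such $n$ and $1-\kappa t<s<1$,

$$|r-sn-(r+\xi)|^2\ge s^2+st>1 .$$

These points have volume at least a constant times $t$, which proves (1).

**Step 2. Strategies.** Return to the original units. Tile $\mathbb R^d$ with translates $v+\tau Q$, and keep the tiles contained in $\mathcal X$. The parties play the script, and then the auditor names a kept tile $v$. If the label is $r$, the manager reports $v+\tau r$.

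A type $X$ in tile $v$ rejects all reports associated with other tiles. Her continuation loss at $h$ is therefore $\tau^2L_h((X-v)/\tau)$. A type outside the kept tiles rejects all prescribed reports. At each message node of the script, let the auditor randomize uniformly over her optimal messages.

Fix a terminal node with label $r$. Let $a_v$ be the probability that this node is reached and $|X-v-\tau r|\le\tau$. These types name $v$. Every other type at the node is indifferent among the final messages. She names a tile $v$ satisfying $|X-v-\tau r|>3\tau$, with probability proportional to $a_v$. This strategy is optimal for the auditor.

Types in $v+\tau O$ reach the node with probability bounded away from zero. Thus $a_v$ lies between two positive multiples of $\tau^d$, and every history is on path. The number of tiles is of order $\tau^{-d}$, and each rejecting type excludes a bounded number of them. Her normalizing sum is therefore bounded away from zero. Consequently, the rejecting types who name $v$ have mass $O(\tau^d)\,a_v$ in any ball of radius $\tau$.

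**Step 3. The manager's incentives.** Let $p=P(v+\tau r)\ge\min_{\mathcal X}P>0$. Up to a common normalization, obedience yields $pa_v$. Consider a deviation by $\tau\xi$.

If $|\xi|>2$, only types who reject the prescribed report can accept. The payoff is at most $O(\tau^d)\,a_v$, which is less than $pa_v$ for small $\tau$.

If $|\xi|\le2$, none of those types accepts. The deviation cannot gain when $e\cdot\xi\le0$. When $e\cdot\xi>0$, (1) bounds the payoff by

$$\big(p+\tau\sqrt d\;e\cdot\xi\big)\big(1-c_2\,e\cdot\xi\big)a_v,$$

where $c_2>0$ does not depend on $\tau$ or $v$. This is at most $pa_v$ once $\tau\sqrt d\le c_2p$.

The strategies thus form an equilibrium for small $\tau$. By Riemann summation, the relative loss converges to the average of $L_0$ over $Q$. Finally, let $\eta\to0$. If the script is a single message node, merge its message with the name of the tile. ∎

### Proof of Theorem 1

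Identify $\mathbb R^d$ isometrically with $\mathbb R\times\mathbb C^2\times\mathbb R^{d-5}$, with height as the first coordinate. Fix a positive integer $J$. Let *plane $j$* be the hyperplane at height $0.6j$. Fix a finite set of *targets* with heights in $(0,0.6J)$, none of them on a plane. I construct a script that satisfies the hypothesis of Lemma 2 and has $L_0=0$ at every target.

**Step 1. A forest of points.** Proceed from $j=J-1$ down to $j=0$. Let $Y_j$ be the finite set of points already chosen whose heights lie in $(0.6j,\,0.6(j+1)]$. Each $y\in Y_j$ will receive children on plane $j$. Points on plane $0$ have no children.

Let $\sigma_y\in(0,0.6]$ be the height of $y$ above plane $j$, and put

$$s_y=\sqrt{(1-\sigma_y^2)/2}\;\ge\; s_*:=\sqrt{0.32}.$$

The torus

$$\{\,y+(-\sigma_y,\;s_ya,\;s_yb,\;0):\ |a|=|b|=1\,\}$$

lies on plane $j$, at distance one from $y$. Within the plane, it is the product of two circles and a point of $\mathbb R^{d-5}$.

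For distinct $y,y'\in Y_j$, either these last points differ, or two corresponding circles differ in center or radius. Distinct circles meet in at most two points. Delete from the unit circle finitely many open arcs that contain all parameter values of such meeting points. Choose them so that their union is symmetric under $a\mapsto-a$ and occupies at most $1\%$ of the circle.

With $a$ and $b$ restricted to what remains, the tori are disjoint compact sets. Let $D_j\in(0,0.6)$ be a lower bound on their distances from one another and from the targets. Choose an integer $m$ such that $n=n_j:=2m-1$ satisfies

$$2^{-n}<D_j^2, \tag{2}$$

and let $N=2^m$.

Place points $a_0,\dots,a_{N-1}$ in cyclic order, equally spaced in the arc length of the remaining part of the circle, with $a_{k+N/2}=-a_k$. Consecutive angles are at least $0.99\cdot2\pi/N$. The children of $y$ are

$$y+(-\sigma_y,\;s_ya_k,\;s_ya_l,\;0),\qquad(k,l)\in(\mathbb Z/N)^2 .$$

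A child of $y$ is at distance at least $D_j$ from every point of the completed forest that is not a child of $y$.

**Step 2. An order of release.** Define subgroups $G_0\subset G_1\subset\dots\subset G_n=(\mathbb Z/N)^2$ as follows. Let $G_0=\{(0,0),(N/2,N/2)\}$. For $i\ge1$, let $G_i$ be the product of the subgroups of $\mathbb Z/N$ of orders $2^{\lceil(i+1)/2\rceil}$ and $2^{\lfloor(i+1)/2\rfloor}$. Each $G_i$ has index two in the next. I identify the children of $y$ with their indices.

**Claim 1.** *Let $c$ and $c'$ be children of $y$ in the same coset of $G_{i+1}$, where $0\le i<n$.*

*(a) If $c'\ne c$, then $|c-c'|^2>2^{-i}$.*

*(b) Every strict descendant $z$ of $c'$ satisfies $|c-z|^2>2^{-i}$ if $i\ge1$, and $|c-z|\ge1$ if $i=0$. This includes the case $c'=c$.*

*Proof.* (a) If $i=0$, the points are antipodal in some circle, so $|c-c'|^2\ge4s_*^2>1$. If $i\ge1$, their angle in some circle is at least $\theta=0.99\,\pi\,2^{-\lceil i/2\rceil}\le\pi/2$. On this range, $4\sin^2(\theta/2)\ge8\theta^2/\pi^2$. Hence

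$$|c-c'|^2\ge0.32\cdot8\cdot0.99^2\cdot2^{-i-1}>2^{-i}.$$

(b) Grandchildren of $c'$ and later descendants lie at least $1.2$ below $c$. So let $z$ be a child of $c'$. It lies $0.6$ below $c$, which settles $i\ge2$ because $0.36>1/4$.

Each complex coordinate of $z-c'$ has modulus $s_*$. If a coordinate of $c'-c$ has modulus $0$ or $2s_y$, then that coordinate of $z-c$ has modulus at least $s_*$. For $i=1$, this applies to the second complex coordinate, so $|c-z|^2\ge0.36+0.32>1/2$. For $i=0$, it applies to both, so $|c-z|^2\ge0.36+0.64=1$. ∎

**Step 3. The script.** Define a script $\Gamma(y)$ for each point $y$, starting from the bottom. If $y$ is on plane $0$, then $\Gamma(y)$ is a terminal node labeled $y$. Otherwise, declare all children of $y$ *live*. For $i=n-1,\dots,0$, do the following.

1. The live children form a coset of $G_{i+1}$. A fair coin keeps one of its two $G_i$-cosets live and releases the other.
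2. The auditor may name a point $c'$ that has just been released, in which case play moves to $\Gamma(c')$. If $i\ge1$, her only other choice is to continue.
3. If $i=0$, two live children $c^+$ and $c^-$ remain. In place of continuing, she may name a child $z$ of $c^+$ or $c^-$ and move to $\Gamma(z)$. Or she may stop at a terminal node labeled $y$.

At the root, the auditor names a target $y$ and play moves to $\Gamma(y)$. The script is finite. In $\Gamma(y)$, she can secure the report $y$ by always continuing and then stopping. Hence $L_0=0$ at every target.

Consider a child $c$ of $y$. Let her name herself or one of her ancestors whenever possible, and continue otherwise. Either she reaches $\Gamma(c)$, where she secures loss zero, or she ends as one of the last two live children in $\Gamma(y)$. Until $\Gamma(y)$ starts, the conditional probability of the latter event is at most $2^{-n}$. Once she belongs to a live $G_i$-coset in $\Gamma(y)$, it is $2^{-i}$. These numbers bound her continuation loss.

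**Step 4. Guards.** Fix a terminal node labeled $y$. At each message node on its path before $\Gamma(y)$ starts, neither $y$ nor any descendant of $y$ is a label below another branch.

If $y$ is on plane $0$, the point $y-e$ has height $-1$, while all labels have nonnegative height. Condition (G2) holds throughout, so $y-e$ is a guard. It anchors $y$.

Otherwise, let $c^+$ and $c^-$ be the last live children on this path, and let $j$ be their plane. Their midpoint is $y-\sigma_ye$, so they anchor $y$. Each $c\in\{c^+,c^-\}$ is a guard:

- Before $\Gamma(y)$ starts, the branch taken gives $c$ loss at most $2^{-n}$. Every other branch gives loss at least $D_j^2$. By (2), condition (G1) holds.
- At stage $i\ge1$ of $\Gamma(y)$, continuing gives loss at most $2^{-i}$. Labels below other branches are just-released points and their descendants. By Claim 1, they give loss greater than $2^{-i}$, so (G1) holds.
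- At stage $0$, Claim 1 shows that all labels below other branches are at distance at least one from $c$. None equals $y$, so (G2) holds.

**Step 5. The loss.** Choose the targets $\delta$-dense in $Q'=[0,0.6J]\times[-J^2,J^2]^{d-1}$. A type in $Q'$ can secure the nearest target, so $L_0\le\delta^2$ on $Q'$.

Every label has height in $[0,0.6J]$ and is within distance $J$ of a target. Lemma 2 therefore applies with

$$Q=[-2,\,0.6J+2]\times[-J^2-J-2,\;J^2+J+2]^{d-1}.$$

The average of $L_0$ over $Q$ is at most $\delta^2+1-|Q'|/|Q|$. This is below $\varepsilon$ for small $\delta$ and large $J$. The script depends only on $d$ and $\varepsilon$. ∎

### Proof of Theorem 2

Fix an equilibrium of a conversation. Delete the histories of probability zero, and treat the manager's report as a final chance move. Define $L_h$ on all of $\mathbb R^d$ as in Section 4. The relative loss is $\mathbb E L_0(X)$. Let $T_h$ be the support of the manager's belief at $h$. These sets shrink along each path and do not change at chance moves. I use three facts.

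**(F1)** Each $\sqrt{L_h}$ is $1$-Lipschitz. This holds at terminal nodes, and it is preserved by minima and root mean squares.

**(F2)** If a message leads from $h$ to $h'$, then $L_{h'}=L_h$ on $T_{h'}$. Indeed, almost every type who sends the message finds it optimal, and both functions are continuous.

**(F3)** Suppose that, for all $\tau$ and all equilibria considered, $1-L_0$ has average at most $w$ on every cube of some fixed side. Then the lower limit of the relative loss as $\tau\to0$ is at least $1-w$. This is because $\mathbb E[1-L_0(X)]$ is at most $w$ times an upper Riemann sum of $f$ with mesh of order $\tau$.

#### Part 1. One item

Let $k(t)=t(2-t)$ on $[0,2]$ and $k(t)=0$ elsewhere. Call an interval $[t,t+2)$ a *window*.

**Claim 2.** *Let $D$ be a finite signed measure with compact support, and let $g=k*D$. If the measure $gD$ is nonnegative, then $D$ has constant sign on each window.*

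*Proof.* Suppose that $D$ vanishes on $(b-2,b)$, as it does for $b$ far to the left. If its restriction to $[b,\infty)$ is nonzero, let $a$ be the least point of the support of that restriction.

For $x\in[a,a+2]$, put $F(x)=D([a,x])$ and $G(x)=\int_a^xF$. Then $g=2G-2\int_a^xG$, so $g'=2F-2G$ almost everywhere. Integration by parts gives

$$0\le\int_{[a,x]}g\,dD=g(x)F(x)-2\int_a^xF^2+G(x)^2 .$$

Also, $G(x)^2\le(x-a)\int_a^xF^2$. If $g(x)=0$ for some $x\in(a,a+2)$, it follows that $F=0$ on $[a,x)$, contrary to the choice of $a$.

Thus $g$ has constant sign on $(a,a+2)$, say positive. Let $b'\ge a+2$ be its first zero after $a$. Then $D\ge0$ on $(a,b')$. Moreover, $D(\{a\})\ge0$, since $g(x)/(x-a)\to2D(\{a\})$ as $x\downarrow a$. The equality $g(b')=0$ now forces $D$ to vanish on $(b'-2,b')$.

Repeat the argument from $b'$. After finitely many steps, $D$ is divided into pieces of constant sign, at distance at least two from one another. A window meets at most one piece. ∎

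I show by backward induction that, at every node of the conversation,

$$1-L_h=k*\mu_h$$

for a nonnegative measure $\mu_h$ that is supported in $T_h$ and has mass at most one on each window.

At a node where the manager reports, let $\mu_h$ be the law of $r-1$. It is supported in $T_h$ by Lemma 1. At a chance node, take the average.

At a message node with branches $i$, (F2) implies that $k*(\mu_i-\mu_j)$ is nonnegative on the support of $\mu_i$ and nonpositive on that of $\mu_j$. By Claim 2, the measures $\mu_i$ are totally ordered on each window. Their least upper bound $\mu_h$ therefore agrees with one of them on each window. It has the required support and mass, and $k*\mu_h=\max_i k*\mu_i$.

Since $\int k=4/3$, every interval $I$ satisfies

$$\int_I(1-L_0)\le\frac43\Big(\frac{|I|}2+2\Big).$$

Applying (F3) to long intervals gives $\liminf\Lambda(\tau)\ge1/3$. For the reverse inequality, apply Lemma 2 to one message node with labels $2,4,\dots,2n$, each label $r$ guarded by $r-1$, and let $n\to\infty$.

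#### Part 2. Two items

The letter $C$ denotes absolute constants. Fix $x\in\mathbb R^2$ and a pure strategy that attains $L_0(x)$. It generates a random history $h_0,\dots,h_N$, where trivial moves are added to equalize lengths. Write $L_n$ and $T_n$ for the corresponding functions and supports.

Define the *regret* $\rho_n(y)=L_{n+1}(y)-L_n(y)$ if move $n$ is a message, and $\rho_n(y)=0$ otherwise. It is nonnegative and, by (F2), vanishes on $T_{n+1}$. Both $\rho_n$ and $T_{n+1}$ are determined by $h_n$. For each $y$, the process $L_n(y)-\sum_{i<n}\rho_i(y)$ is a martingale.

For a closed square $Q$, let $\zeta_Q$ be the first $n$ with $T_{n+1}\cap Q=\varnothing$, or $N$ if there is none. This is a stopping time.

**Claim 3.** *Let $Q$ have side $s\le t$, and let $y\in Q$. Let $\alpha\le\omega\le\zeta_Q$ be stopping times such that $L_n(y)\le t^2$ for $\alpha\le n<\omega$. Then*

$$\mathbb E\sum_{\alpha\le n<\omega}\rho_n(y)\le Cst\,\Pr(\alpha<\omega).$$

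*Proof.* Call $h_n$ *active* if $\alpha\le n<\omega$ there. For an active history, a square $Q'\subset Q$, and $z\in Q$, let

$$R(z,Q';h_n)=\mathbb E\Big[\sum_{n\le i<\omega\wedge\zeta_{Q'}}\rho_i(z)\,\Big|\,h_n\Big].$$

Let $M$ be the supremum of $R(y,Q;h_n)$ over active histories. It suffices to show that $M\le Cst$.

With $\theta=n\vee(\omega\wedge\zeta_{Q'})$, optional stopping gives

$$R(z,Q';h_n)=\mathbb E[L_\theta(z)\mid h_n]-L_n(z).$$

As functions of $z$, both terms have $1$-Lipschitz square roots by (F1). At $z=y$, both are at most $t^2+M$. Hence $R(\cdot,Q';h_n)$ is $2\lambda$-Lipschitz on $Q$, where $\lambda=2(\sqrt{t^2+M}+2s)$.

Let $K$ be the supremum of $R(z,Q';h_n)/\operatorname{side}(Q')$ over active histories and $z\in Q'\subset Q$. Each summand $\rho_i$ is $4$-Lipschitz and vanishes somewhere in $Q'$, so $K\le6N<\infty$.

Divide a square $Q'$ of side $s'$ into $36^2$ equal closed squares $Q_l$, and take $z\in Q'$. Comparing $z$ with a point of $Q_l$ gives, at every active history,

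$$R(z,Q_l;\cdot)\le b:=Ks'/36+3\lambda s' .$$

Let $Z_l$ be the sum whose conditional expectation is $R(z,Q_l;h_n)$. The standard energy inequality gives $\mathbb E[Z_l^4\mid h_n]\le24b^4$. To see this, bound $Z_l^4$ by $24$ times the sum of products over ordered indices $i_1\le\dots\le i_4$, and condition successively on $h_{i_3},h_{i_2},h_{i_1},h_n$. Each step contributes a factor of at most $b$.

Since $\zeta_{Q'}=\max_l\zeta_{Q_l}$,

$$R(z,Q';h_n)=\mathbb E[\max_lZ_l\mid h_n]\le(24\cdot36^2)^{1/4}\,b\le18b .$$

Thus $K\le K/2+54\lambda$, and

$$M\le Ks\le108\lambda s\le216\,s\,(3t+\sqrt M).$$

As $s\le t$, this implies $M\le Cst$. ∎

Now fix a square $Q$ of side $s\le1/4$ and $y\in Q$. For $j\ge0$, let $t_j=2^js$. Let $\omega_j$ be the earlier of $\zeta_Q$ and the first $n$ with $L_n(y)>t_j^2$. Put $a_j=\mathbb EL_{\omega_j}(y)$. Claim 3 gives $a_0\le L_0(y)+Cs^2$. Together with Markov's inequality, it also gives

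$$a_j-a_{j-1}\le Cst_j\,\frac{a_{j-1}}{t_{j-1}^2}=4C\,2^{-j}a_{j-1}.$$

The product $\prod_j(1+4C2^{-j})$ converges, and $\omega_j=\zeta_Q$ for large $j$. Hence

$$\mathbb EL_{\zeta_Q}(y)\le C\,(L_0(y)+s^2).$$

Let $E_Q$ be the event that $T_N\cap Q$ contains a point at distance one from the final report. On this event, $\zeta_Q=N$ and $L_N(y)\ge1/4$. Averaging over $y\in Q$ yields

$$\Pr(E_Q)\le C\Big(s^{-2}\int_QL_0+s^2\Big). \tag{3}$$

Suppose that $L_0(x)\le s^2/2$. With probability at least $1/2$, the final report is within $s$ of $x$. By Lemma 1, $E_Q$ then occurs for some square $Q$ of a fixed grid of side $s$ that comes within $s$ of the unit circle around $x$. There are at most $C/s$ such squares, all inside $B(x,2)$. Summing (3) gives

$$\frac12\le Cs^{-2}\int_{B(x,2)}L_0+Cs .$$

Fix $s$ so that the last term is at most $1/4$. Then $\int_{B(x,2)}L_0$ is at least a positive absolute constant. If instead $L_0(x)>s^2/2$, the same conclusion follows from (F1). Since $x$ was arbitrary, (F3) applied to squares of side four completes the proof. ∎

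### Proof of Theorem 3

**Step 1. The limit is $\gamma_d$.** Take a periodic admissible set, and use its points in a large box as the labels of a single message node. Holes are guards by (G2). Applying Lemma 2 and letting the box grow gives $\limsup\Lambda_1(\tau)\le\gamma_d$.

Conversely, fix an equilibrium with a pure reporting strategy $r(m)$. For almost every message $m$, the report $r(m)$ is optimal for the posterior, and

$$\min\{|r(m)-x|,1\}=\inf_{m'}\min\{|r(m')-x|,1\}$$

for posterior-almost every $x$. By continuity, the equality holds on the posterior's support. Let $S$ be the set of reports following such messages. By Lemma 1, $S$ is admissible. Almost every type $x$ has loss $\ell_S(x)$.

Let $Q$ be a cube of side $a$, and let $S'$ be a finite set of points of $S$ within distance one of $Q$. Repeating $S'$ with period $a+4$ along each axis preserves admissibility. Hence

$$\int_Q(1-\ell_{S'})\le(1-\gamma_d)(a+4)^d .$$

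Let $S'$ increase to a dense subset of the points of $S$ within distance one of $Q$. The same bound follows for $\ell_S$. The argument for (F3), followed by $a\to\infty$, gives $\liminf\Lambda_1(\tau)\ge\gamma_d$.

**Step 2. Upper bounds.** If $z$ is uniform on a simplex with vertices $c_0,\dots,c_m$, its barycentric coordinates satisfy $\mathbb E\lambda_i\lambda_j=(1+\delta_{ij})/((m+1)(m+2))$. Thus, for every $y$,

$$\mathbb E|z-y|^2=\frac{\sum_j|c_j-y|^2+\big|\sum_j(c_j-y)\big|^2}{(m+1)(m+2)}. \tag{4}$$

Let $n=d+1$, and identify $\mathbb R^d$ with $\{x\in\mathbb R^n:\sum_ix_i=0\}$. Cut this space by the hyperplanes $x_i-x_j\in\mathbb Z$ for $i\ne j$. Reflection in any of them preserves the arrangement, so all cells are congruent to the simplex $\{x_1\ge\dots\ge x_n\ge x_1-1\}$.

The vertices of this simplex are $w_0,\dots,w_d$, where $w_k$ has $k$ coordinates equal to $1-k/n$ followed by $n-k$ equal to $-k/n$. Its centroid $q$ has coordinates $q_i=(n+1-2i)/(2n)$. Since $|w_k|^2=k(n-k)/n=2w_k\cdot q$, all vertices are equidistant from $q$. Rescale so that this distance is one, and let $S$ be the periodic set of all centroids.

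The centroid nearest to an interior point of a cell is the cell's own. Indeed, any other centroid can be brought closer by reflection in a separating hyperplane. The vertices of each cell are therefore holes of its centroid, and they anchor it. By (4), the mean of $\ell_S$ is $1/(d+2)$.

For $d=2$, the midpoints of a triangular tiling with edges of length two are anchored by the endpoints of their edges. The calculation in Section 2.2 gives $\gamma_2\le2/9$. For $d=1$, admissible points are at least two apart, so $\gamma_1=1/3$.

**Step 3. The lower bound.** Let $S$ be nonempty, locally finite, periodic, and admissible. Put $u=\sqrt{\ell_S}$. Probabilities refer to a uniform point $x$ in a period, and $\|\cdot\|$ is the root mean square.

For each $r\in S$, choose finitely many holes with a convex combination $r-\beta_re$, where $0\le\beta_r\le1$. Make these choices periodically, and let $H$ be the set of chosen holes. A point farther than two from $H$ is farther than one from $S$. Add such points to $H$, one orbit at a time, until none remains. This takes finitely many steps. The resulting set $H$ is periodic and locally finite, $\operatorname{dist}(H,S)\ge1$, and $v:=\operatorname{dist}(\cdot,H)\le2$.

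Let $D(y)$ be the convex hull of the points of $H$ nearest to $y$. It is the subdifferential at $y$ of the convex function

$$\psi(y)=\max_{c\in H}\big(c\cdot y-|c|^2/2\big).$$

Minimizing $\psi(y)+|y-2x|^2/2$ shows that each $x$ has a unique representation

$$x=(y+z)/2,\qquad z\in D(y).$$

Put $h(x)=(z-y)/2$. This function is periodic, and $|h|\le v(y)/2\le1$. I bound $\|h\|$ from below and from above.

*From below.* Consider the points $x$ for which $y$ has a given set $A$ of nearest points in $H$. The possible $y$ lie in an affine subspace orthogonal and complementary to the affine hull of $A$, and $z$ ranges over $\operatorname{conv}A$. Lebesgue measure on this set of points $x$ is therefore a product measure in $(y,z)$. Conditional on $y$, the point $z$ is uniform on $D(y)$.

Triangulate $D(y)$ with vertices in $A$ and apply (4). This gives $\mathbb E[\,4|h|^2\mid y\,]\ge v(y)^2/(d+2)$. Also, $v(y)\ge1-u(x)-|h(x)|$, since $\operatorname{dist}(H,S)\ge1$. Therefore

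$$2\sqrt{d+2}\,\|h\|\ge1-\|u\|-\|h\|. \tag{5}$$

*From above.* If $u(x)<1$, let $r$ be a nearest point of $S$, and put $\beta(x)=\beta_r$. Otherwise put $\beta(x)=0$.

In the first case, $r-\beta e\in D(r)$. Monotonicity of the subdifferential gives

$$0\le(y-r)\cdot(z-r+\beta e)\le u^2-|h|^2+\beta\,(u+|h|).$$

Hence $|h|\le u+\beta$. This inequality is immediate in the second case.

Next, take any $r'\in S$. Average the inequalities $|r'-c|^2\ge1$ over the chosen holes of $r$, using the weights of their convex combination. The result is $|r'-(r-\beta_re)|\ge\beta_r$. It follows that $\operatorname{dist}(r-te,S)\ge t$ for $0\le t\le\beta_r$.

Thus $\beta(x)\ge t>0$ implies $u(x)+u(x-te)\ge t$. By translation invariance, $\Pr(\beta\ge t)\le2\Pr(u\ge t/2)$. Integrating against $2t\,dt$ gives $\|\beta\|^2\le8\|u\|^2$, and so

$$\|h\|\le(1+\sqrt8)\,\|u\|\le3.83\,\|u\|.$$

Substituting in (5) and using $d+2\ge3$ yields

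$$1\le\big(7.66\sqrt{d+2}+4.83\big)\|u\|\le10.45\sqrt{d+2}\;\|u\| .$$

The mean of $\ell_S$ is therefore at least $1/(110(d+2))$. ∎
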